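\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Dec}{\mathrm{D}}
\newcommand{\GDCH}{\mathrm{GDCH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\van}{\mathrm{van}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
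\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{{}^t\!}
\DeclareMathOperator{\Sym}{Sym}

\title{\textbf{The obstruction to the Franchetta property\\ for Gushel--Mukai fourfolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu, Laterveer, Mazzanti and Vial deduced the generalized Franchetta conjecture for double EPW sextics and cubes from a Franchetta-type statement for special Gushel--Mukai fourfolds, and observed that this statement fails for the very general Gushel--Mukai fourfold. We determine the failure exactly. On every smooth Gushel--Mukai fourfold $Y$ we give a closed formula for the small diagonal, and we deduce that the homologically trivial generically defined cycles on $Y$, $Y^2$ and $Y^3$ are generated by a single one-cycle $\psi_Y$, a difference of two conics.

Consequently, the canonical Chow--K\"unneth decomposition of $Y$ is multiplicative if and only if $\psi_Y=0$; for general $Y$ this means that the points of the double EPW sextic above the Pl\"ucker point have the Beauville--Voisin class. We also obtain a motivic Torelli theorem: the motive of $Y$ with its intersection product is classified by its vanishing part, the intersection form and $\psi_Y$. Unlike the Hodge structure and the Kuznetsov component, it distinguishes very general period partners up to a countable ambiguity. The main theorems use only lines and conics on $Y$, and they give a new proof in the special case.
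\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The Franchetta property}

Let $\mathcal Z\to B$ be a smooth projective family over a smooth irreducible base, and let $Z$ be one of its fibres. A class in $\CH^*(Z)$ is \emph{generically defined} if it extends to $\mathcal Z$. These classes form a subring $\GDCH^*_B(Z)$, and the family has the \emph{Franchetta property} if this subring injects into cohomology for every fibre. O'Grady \cite{OG} conjectured this for the universal polarized K3 surface, and Fu--Laterveer--Vial \cite{FLV1} for universal families of polarized hyper-K\"ahler varieties.

\subsection{From cubic fourfolds to Gushel--Mukai fourfolds}

Most of the known cases in dimension at least four are obtained from the powers of a Fano variety of K3 type. For a cubic fourfold, the small diagonal satisfies the same kind of relation as the one found by Beauville and Voisin \cite{BV} on a K3 surface; see \cite{Diaz,FLV-MCK}. In the language of Shen--Vial \cite{SV}, cubic fourfolds have a \emph{multiplicative} Chow--K\"unneth decomposition. This leads to the Franchetta property for their first four powers \cite{FLV2}.

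The next example is that of Gushel--Mukai (GM) fourfolds. Such a fourfold $Y$ is a smooth transverse intersection of the cone over $\Gr(2,5)$ with two hyperplanes and a quadric. It is \emph{special} if both hyperplanes contain the vertex, and \emph{ordinary} otherwise. Let $h$ be the hyperplane class and $c_2$ the second Chern class of the pullback of the tautological bundle. The \emph{tautological ring} $\R^*(Y^m)\subseteq\CH^*(Y^m)$ is generated by the diagonals and by the classes $h$ and $c_2$ of the factors. We denote by $B$ the space of equations of smooth GM fourfolds.

\paragraph{Known cases.}
Fu--Laterveer--Mazzanti--Vial \cite[Theorems 2 and 3]{FLMV} proved that, if $Y$ is \emph{special}, then its canonical Chow--K\"unneth decomposition is multiplicative and $\GDCH^*_B(Y^3)$ injects into cohomology. This is the main step in their proof of the generalized Franchetta conjecture for double EPW sextics and cubes. They showed by an indirect argument that both conclusions fail for the very general $Y$ \cite[Remarks 8.4 and 8.5]{FLMV}. For ordinary $Y$, the expected relations on $Y$ and on $Y^2$ were known modulo algebraic equivalence; see \cite{Lat} and \cite[Section 6]{FLMV}. To our knowledge no decomposition of the small diagonal was available, even modulo algebraic equivalence.

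\subsection{Main results}

On a GM fourfold $Y$, put
\[
e\coloneqq 5c_2-2h^2\in\CH^2(Y),\qquad
\psi=\psi_Y\coloneqq h\cdot e\in\CH^3(Y),\qquad
o\coloneqq\tfrac1{10}h^4\in\CH^4(Y).
\]
The one-cycle $\psi$ is homologically trivial. For general $Y$ it is the difference of a $\rho$-conic and a $\sigma$-conic (Lemma~\ref{lem:psi-conics}). Subscripts will indicate pullback from the corresponding factors of $Y^m$. Our first result says that $\psi$ is the only obstruction to the Franchetta property in the range considered in \cite{FLMV}.

\begin{mainthm}\label{thm:franchetta}
Let $Y$ be any smooth GM fourfold.
\begin{enumerate}[(i)]
\item For $m\leq45$, the kernel of the cycle class map on $\R^*(Y^m)$ is the ideal generated by $\psi_1,\dots,\psi_m$.
\item For $m\leq3$, the same holds for $\GDCH^*_B(Y^m)$. For $m\leq 6$, it holds for $\GDCH^*_B(Y^m)$ in codimension at most $8$.
\end{enumerate}
\end{mainthm}

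It is a consequence of three identities. Let
\begin{equation}\label{eq:tau}
\tau\coloneqq\Delta_Y-\frac1{10}\Bigl(\,\sum_{i=0}^4h^i\times h^{4-i}+e\times e\Bigr)\ \in\CH^4(Y\times Y)
\end{equation}
be the projector defining the vanishing motive $\h^4_{\van}(Y)\coloneqq(Y,\tau)$.

\begin{mainthm}\label{thm:relations}
On any smooth GM fourfold $Y$, one has
\begin{align}
\tau\cdot h_1&=\tfrac1{10}\,e_1\,\psi_2&&\text{in }\CH^5(Y^2),\label{eq:R1}\\
\tau\cdot e_1&=\tfrac1{10}\,\bigl(h_1^3+11\,\psi_1\bigr)\,\psi_2&&\text{in }\CH^6(Y^2),\label{eq:R2}\\
\tau_{12}\cdot\tau_{13}&=\tau_{23}\,o_1+\tfrac1{100}\,\bigl(h_1^2+11\,e_1\bigr)\,\psi_2\,\psi_3&&\text{in }\CH^8(Y^3).\label{eq:R3}
\end{align}
\end{mainthm}

The identity \eqref{eq:R1} is the usual excess intersection formula. The new ones are \eqref{eq:R2} and \eqref{eq:R3}. Together they describe the algebra structure of the motive $\h(Y)$ completely.

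\begin{rmk}
These results fall short of the generalized Franchetta conjecture itself, which we neither prove nor disprove, and they do not add a hyper-K\"ahler family to its known cases. They settle the corresponding question for the GM fourfolds on which the proof in \cite{FLMV} rests.
\end{rmk}

\subsection{Applications}

\paragraph{Multiplicativity.}
The canonical Chow--K\"unneth decomposition of $Y$ is given by $\pi^{2i}=\frac1{10}h^{4-i}\times h^i$ for $i\neq2$, the projector $\pi^4$ being the complement.

\begin{maincor}\label{cor:MCK}
For a smooth GM fourfold $Y$, the following are equivalent:
\begin{enumerate}[(i)]
\item $5\,h\,c_2=2\,h^3$ in $\CH^3(Y)$, that is, $\psi_Y=0$;
\item the canonical Chow--K\"unneth decomposition of $Y$ is multiplicative;
\item $\R^*(Y^m)$ injects into cohomology for all $m\leq 45$;
\item $\GDCH^*_B(Y^m)$ injects into cohomology for all $m\leq3$.
\end{enumerate}
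\end{maincor}

Condition (i) is immediate for special $Y$. We therefore recover \cite[Theorems 2 and 3]{FLMV}, without using double EPW sextics, stability conditions or nilpotence theorems.

\paragraph{A motivic Torelli theorem.}
Fu and Vial \cite{FV2} showed that cubic fourfolds with equivalent Kuznetsov components have motives which are isomorphic as Frobenius algebra objects. By \cite[Remark 8.5]{FLMV}, the analogous statement, with the canonical decompositions preserved, is false for GM fourfolds. The missing invariant is $\psi$. Call an isomorphism of Frobenius algebra objects $\h(Y)\to\h(Y')$ \emph{marked} if it preserves the classes $h$ and $c_2$. Call an isomorphism $\h^4_{\van}(Y)\to\h^4_{\van}(Y')$ an \emph{isometry} if its inverse is its transpose.

\begin{maincor}\label{cor:torelli}
Let $Y$ and $Y'$ be smooth GM fourfolds. Restriction to the vanishing motives is a bijection from the set of marked isomorphisms $\h(Y)\to\h(Y')$ onto the set of isometries $\h^4_{\van}(Y)\to\h^4_{\van}(Y')$ that send $\psi_Y$ to $\psi_{Y'}$.
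\end{maincor}

\paragraph{Period partners.}
A GM fourfold $Y$ determines a double EPW sextic $f\colon X\to Z\subseteq\PP^5$ and a point $p_Y\in Z$, its \emph{Pl\"ucker point} \cite{IM,DK1}. The \emph{period partners} of $Y$ are obtained by moving this point in $Z$. They are birational to each other \cite{DK1}, and they have the same Hodge structure \cite{DK2}, the same Kuznetsov component \cite{KP} and the same Chow motive \cite{FM}. Let $h_X$ be the polarization of $X$ and $o_X\coloneqq\frac1{12}h_X^4$ its Beauville--Voisin class. We call $Y$ \emph{admissible} if it is ordinary, contains no plane, and has $X$ smooth. This is a dense open condition.

\begin{maincor}\label{cor:plucker}
Let $Y$ be admissible and let $x\in X$ be a point above $p_Y$.
\begin{enumerate}[(i)]
\item The conditions of Corollary~\ref{cor:MCK} hold if and only if $[x]=o_X$ in $\CH_0(X)$.
\item Let $Y'$ be an admissible period partner of $Y$. If a point above $p_{Y'}$ is rationally equivalent to $x$, then there is a marked isomorphism $\h(Y)\cong\h(Y')$.
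\item If $p_Y$ is very general in $Z$, then there is a marked isomorphism $\h(Y)\cong\h(Y')$ for only countably many admissible period partners $Y'$.
\end{enumerate}
\end{maincor}

Over $\overline\Q$, multiplicativity thus becomes a reformulation of the Bloch--Beilinson conjecture for zero-cycles on $X$.

\begin{maincor}\label{cor:BB}
Let $Y$ be an admissible GM fourfold defined over $\overline\Q$. All $\overline\Q$-points of $X$ are rationally equivalent if and only if the canonical Chow--K\"unneth decomposition is multiplicative for every admissible period partner of $Y$ defined over $\overline\Q$.
\end{maincor}

\subsection{Sketch of proof of the main result}

By specialization we may assume that $Y\subseteq\Gr(2,V)$ is a general ordinary GM fourfold. The points of $Y$ which, as planes in $V$, contain a given general vector form a conic. These conics degenerate over a sextic $D\subseteq\PP(V)=\PP^4$, and their components make up the threefold $F$ of lines of $Y$. This geometry is due to Debarre--Kuznetsov \cite{DK1,DK2}. We use twice that $D$ is a hypersurface in a projective space.

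\medskip\noindent\textbf{Step 1 (The square).}
The conics over a line of $\PP^4$ sweep out a rational surface of class $h^2-c_2$. The diagonal of this surface is tautological up to one term for each of the six singular conics. The six points of $D$ can be moved by a rational equivalence to the curve where the conic is a double line, and there the term vanishes. This gives \eqref{eq:R2}.

\medskip\noindent\textbf{Step 2 (The small diagonal).}
Since $Y$ is covered by lines, its small diagonal is, up to simpler terms, the cycle of triples of points on a line, weighted by a class $\gamma\in\CH^2(F)$. Up to two rational curves which do not contribute, $\gamma$ is divisible by the hyperplane class of $\PP^4$. The excess formula for $D\subseteq\PP^4$ then splits the cycle into products of a cycle on $Y^2$ and a cycle on $Y$. This gives \eqref{eq:R3}.

\medskip
Decomposing a small diagonal by means of lines goes back to Voisin \cite{VoisinCY}; see \cite{Diaz,FLV-MCK} for cubics. The excess formula for an EPW sextic hypersurface has been exploited in \cite{LV} and in \cite[Section 7]{FLMV}. The passage from Theorem~\ref{thm:relations} to Theorem~\ref{thm:franchetta} uses the description of generators and homological relations given in \cite{FLMV}.

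\subsubsection*{Conventions}
Varieties are complex and Chow groups have rational coefficients. We write $\Delta_Y$ for the diagonal and $\delta_Y\in\CH^8(Y^3)$ for the small diagonal. Projective spaces parametrize lines.

\section{Preliminaries}

\subsection{Tautological cycles}

Let $Y$ be a smooth GM fourfold. It is a Fano variety with $\CH^1(Y)=\Q h$ and $\CH_0(Y)=\Q o$. It has no odd cohomology, and its even Betti numbers are $1,1,24,1,1$ \cite[Proposition 3.1]{DK2}. The classes $h^4$, $h^2c_2$, $c_2^2$ have degrees $10$, $4$, $2$. Hence
\begin{equation}\label{eq:products}
h\,\psi=h^2e=0,\qquad e^2=h^4=10\,o\qquad\text{in }\CH^4(Y).
\end{equation}
In particular $\psi$ is homologically trivial, and $\R^*(Y)$ is spanned by $e$, $\psi$ and the powers of $h$. The correspondence $\tau$ is a symmetric idempotent, whose class projects onto the vanishing cohomology $\HH^4_{\van}(Y)=\langle h^2,e\rangle^\perp$. It satisfies
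\begin{equation}\label{eq:tau-action}
\tau_*h^i=0,\qquad \tau_*e=0,\qquad\tau_*\psi=\psi.
\end{equation}
We write $\Dec^*(Y^m)$ for the span of the exterior products of elements of $\R^*(Y)$, and we call its elements \emph{decomposable}. Finally, we put
\[
\Theta\coloneqq\tau_{12}\,\tau_{13}-\tau_{23}\,o_1\in\R^8(Y^3).
\]

We shall use the following results. Their proofs do not involve hyper-K\"ahler varieties.

\begin{prop}[{\cite[Propositions 4.6 and 5.13]{FLMV}}]\label{prop:FLMV}
Let $Y$ be a smooth GM fourfold.
\begin{enumerate}[(i)]
\item One has $\GDCH^i_B(Y^m)=\R^i(Y^m)$ if $m\leq3$, or if $m\leq6$ and $i\leq8$.
\item For $m\leq45$, the kernel of the cycle class map on $\R^*(Y^m)$ is generated as an ideal by the pullbacks of $\psi$, of $\tau\cdot(c_2\times Y)$ and of $\Theta$ under all projections, with the factors in any order.
\item The canonical Chow--K\"unneth decomposition of $Y$ is multiplicative if and only if these three classes vanish.
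\end{enumerate}
\end{prop}

We also use the specialization principle: a generically defined class which vanishes on the very general fibre vanishes on every fibre \cite[Lemma 2.2]{FLMV}. All terms in Theorem~\ref{thm:relations} are generically defined over $B$, so it is enough to prove that theorem for a general $Y$.

\subsection{Conics and lines on a general Gushel--Mukai fourfold}\label{ss:geometry}

From here to the end of Section~\ref{s:small}, we fix a five-dimensional vector space $V$ and a form $\omega\in\bigwedge^2V^\vee$ of rank four, with kernel $v_0\in\PP(V)$. Let
\[
M\coloneqq\{U\in\Gr(2,V)\mid\omega|_U=0\}
\]
and let $\UU$ be the tautological bundle. The fivefold $M$ is smooth, its Chow motive is of Tate type, and its Chow ring is generated by $h$ and $c_2$ \cite[Lemma 2.4]{FLMV}. We take $Y=M\cap Q$, where $Q$ is a general quadric. This is a general GM fourfold.

In these sections, ``generically defined'' refers to the family obtained by varying $Q$. Quadrics separate any two points of $M$, so \cite[Proposition 2.6]{FLV2} (which is also \cite[Proposition 4.3]{FLMV}) gives:
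\begin{equation}\label{eq:gen}
\text{every generically defined class on $Y$ or on $Y^2$ is tautological.}
\end{equation}

For $v\in\PP(V)$, let $\Pi_v\coloneqq\{U\in M\mid v\subseteq U\}=\PP(v^\perp/v)$ and $C_v\coloneqq\Pi_v\cap Q$. If $v\neq v_0$, then $\Pi_v$ is a plane. The space $\Pi_{v_0}$ is a $\PP^3$, and $Q_0\coloneqq C_{v_0}$ is a smooth quadric surface. The $C_v$ are the fibres over $\PP(V)$ of the smooth fivefold
\[
\CC\coloneqq\{(v,U)\mid v\subseteq U\}\subseteq\PP(V)\times Y.
\]
Let $H$ be the hyperplane class of $\PP(V)$. Since $\CC$ is the zero scheme of the natural map $\OO(-1)\to V/\UU$, its class is
\begin{equation}\label{eq:classC}
[\CC]=H^3\times1+H^2\times h+H\times(h^2-c_2)+1\times(h^3-2hc_2).
\end{equation}

The next two lemmas are contained in \cite[Section 4]{DK1} and \cite[Section 4]{DK2}. We include the short proofs available for general $Q$.

\begin{lem}\label{lem:disc}
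For $v\neq v_0$, the scheme $C_v$ is a conic. The closure of the locus where it is singular is a reduced sextic hypersurface $D\subseteq\PP(V)$. The locus $D^\circ\subseteq D$ where it has rank two is smooth and dense in $D$. The locus $\Gamma$ where it has rank one is a non-empty curve, which is closed in $\PP(V)$.
\end{lem}

\begin{proof}
On $\PP(V)\smallsetminus\{v_0\}$, the planes $\Pi_v$ form the projectivization of the bundle $\mathcal E=(v^\perp/v)\otimes\OO(-1)$ of rank three. The bundle $\Sym^2\mathcal E^\vee$ is generated by the quadrics of the Pl\"ucker space. By Bertini's theorem, the locus where $Q$ has corank exactly $k$ is empty or smooth of codimension $k(k+1)/2$. In particular the corank is never three.

As $V/v^\perp\cong\OO(1)$, we have $c(v^\perp/v)=(1-H^2)^{-1}$. So the Chern classes of $\mathcal E^\vee$ are $3H$, $4H^2$, $2H^3$. Thus $D$ has degree six. By \cite{HT}, the class of $\Gamma$ is $4(c_1c_2-c_3)(\mathcal E^\vee)=40H^3$, so $\Gamma$ is not empty.

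When $v$ tends to $v_0$, any limit of the planes $\Pi_v$ is a plane in $\Pi_{v_0}$. Every plane section of the smooth quadric $Q_0$ has rank at least two. Hence $v_0$ is not in the closure of $\Gamma$.
\end{proof}

A line on $\Gr(2,V)$ has the form $\{U\mid V_1\subseteq U\subseteq V_3\}$ for a unique flag $V_1\subseteq V_3$. Let $F$ be the variety of lines on $Y$, with its tautological bundles $\VV_1\subseteq\VV_3$, and let
\[
g\colon F\to\PP(V),\qquad(V_1,V_3)\mapsto V_1.
\]
We write $H$ for $g^*H$ as well. The universal line is $L=\PP(\VV_3/\VV_1)$, with projections $p\colon L\to F$ and $q\colon L\to Y$.

\begin{lem}\label{lem:lines}
The variety $F$ is smooth of pure dimension three, and $q$ is surjective. The map $g$ has image $D$. It is an \'etale double cover over $D^\circ$ and is bijective over $\Gamma$. The set $g^{-1}(v_0)$ is the union of the two rulings $R_1,R_2\cong\PP^1$ of $Q_0$.
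\end{lem}

\begin{proof}
In the flag variety, which has dimension eight, $F$ is the zero locus of a general section of $\mathcal S^\vee\oplus\Sym^2\mathcal S^\vee$, where $\mathcal S=\VV_1\otimes(\VV_3/\VV_1)$. This bundle has rank five and is generated by the linear and quadratic forms on the Pl\"ucker space, so Bertini's theorem applies. The lines of $Y$ through a point $U$ are cut out in $\PP(U)\times\PP(V/U)$ by sections of $\OO(1,1)$, $\OO(1,1)$ and $\OO(2,2)$. These have a common zero, so $q$ is surjective.

The set $g^{-1}(v)$ consists of the lines contained in $C_v$, which gives the description of the fibres. Over $D^\circ$, the map $g$ is a finite map of smooth threefolds all of whose fibres have two points. It is therefore \'etale.
\end{proof}

\section{Relations on the square}\label{s:square}

\begin{prop}\label{prop:R1}
The identity \eqref{eq:R1} holds.
\end{prop}

\begin{proof}
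On $M$, the classes $h^5$, $h^3e$, $he^2$ have degrees $5$, $0$, $5$, and the even Betti numbers are $1,1,2,2,1,1$. Since the motive of $M$ is of Tate type,
\[
\Delta_M=\frac15\Bigl(\,\sum_{i=0}^5h^i\times h^{5-i}+e\times he+he\times e\Bigr).
\]
By the excess intersection formula, $\Delta_M$ restricts to $2h_1\cdot\Delta_Y$ on $Y\times Y$. Hence
\begin{equation}\label{eq:hDelta}
10\,h_1\cdot\Delta_Y=\sum_{i=1}^4h^i\times h^{5-i}+e\times\psi+\psi\times e .
\end{equation}
Substituting \eqref{eq:tau} gives $10\,\tau\cdot h_1=e\times\psi$.
\end{proof}

For $v\in D\smallsetminus\{v_0\}$, write $C_v=\ell+\ell'$ as a sum of two lines, and set
\[
\varepsilon(v)\coloneqq(\ell-\ell')\times(\ell-\ell')\in\CH_2(Y\times Y).
\]
This does not depend on the order of the lines, and $\varepsilon(v)=0$ for $v\in\Gamma$.

\begin{lem}\label{lem:six}
Let $m\subseteq\PP(V)$ be a general line, meeting $D$ in $v_1,\dots,v_6$. Then $\sum_{i=1}^6\varepsilon(v_i)=0$.
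\end{lem}

\begin{proof}
We first note that, for any closed subset $K\subseteq D$ not containing $v_0$, the linear extension of $\varepsilon$ factors through $\CH_0(K)$. Indeed, let $E\to K$ be a morphism from a smooth projective curve. There is a finite cover $E'\to E$, with $E'$ smooth, over which the two components of the conic are given by morphisms $E'\to F$. On $E'$, the function $\varepsilon$ is induced by a correspondence from $E'$ to $Y\times Y$, so it vanishes on principal divisors. Applying this to the pullback of a principal divisor of $E$, and dividing by the degree of the cover, proves the assertion.

Let $\Gamma_0$ be an irreducible component of $\Gamma$, and let $\PP^3\subseteq\PP(V)$ be a hyperplane containing $m$ but not $v_0$. Let $K_0$ be the cone over $\Gamma_0$ with a general vertex $w$. Since $\Gamma_0$ is a complete curve not containing $v_0$ (Lemma~\ref{lem:disc}), the surface $K_0$ does not contain $v_0$. On $K_0$, the curve $\Gamma_0$ is rationally equivalent to its projection from $w$ to $\PP^3$, counted with multiplicity. Indeed, the two cycles are the images of two sections of the ruled surface resolving the cone, and both sections are disjoint from the section contracted to $w$. On $\PP^3$, the projection is rationally equivalent to $k\,m$, where $k=\deg\Gamma_0$. Thus
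\[
[\Gamma_0]=k\,[m]\qquad\text{in }\CH_1(K_0\cup\PP^3).
\]
Intersecting with the Cartier divisor $D$ \cite[\S2.6]{Fulton} gives
\[
D\cdot[\Gamma_0]=k\sum_{i=1}^6[v_i]\qquad\text{in }\CH_0(K),\quad K\coloneqq D\cap(K_0\cup\PP^3).
\]
The left-hand side is represented by a zero-cycle on $\Gamma_0$, where $\varepsilon$ vanishes. As $v_0\notin K$, the lemma follows.
\end{proof}

\begin{prop}\label{prop:R2}
The identity \eqref{eq:R2} holds.
\end{prop}

\begin{proof}
Let $\Sigma\subseteq\CC$ be the preimage of a general line $m\subseteq\PP(V)$, and let $u\colon\Sigma\to Y$ be the projection. The surface $\Sigma$ is smooth and rational, and $\Sigma\to m$ is a conic bundle with six singular fibres $\ell_i+\ell_i'$. Let $\phi$ be the class of a fibre and let $\eta\coloneqq u^*h$. By \eqref{eq:classC},
\begin{equation}\label{eq:pushforwards}
u_*[\Sigma]=h^2-c_2=\tfrac15(3h^2-e),\qquad u_*\eta=\tfrac15(3h^3-\psi),\qquad u_*\phi=h^3-2hc_2=\tfrac15(h^3-2\psi).
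\end{equation}
We have $\phi^2=0$, $\phi\cdot\eta=2$ and $\eta^2=6$. The classes $\ell_i-\ell_i'$ have square $-4$ and form an orthogonal basis of $\langle\phi,\eta\rangle^\perp\subseteq\CH^1(\Sigma)$. The diagonal of a rational surface is given by the inverse of its intersection form, so
\[
\Delta_\Sigma=\mathrm{pt}\times\Sigma+\Sigma\times\mathrm{pt}-\tfrac32\,\phi\times\phi+\tfrac12(\phi\times\eta+\eta\times\phi)-\tfrac14\sum_{i=1}^6(\ell_i-\ell_i')\times(\ell_i-\ell_i').
\]
Push this forward by $u\times u$. The last sum disappears by Lemma~\ref{lem:six}. Using \eqref{eq:pushforwards} and multiplying by $50$, we obtain
\begin{multline*}
10\,(3h_1^2-e_1)\cdot\Delta_Y=h^4\times(3h^2-e)+(3h^2-e)\times h^4\\
+3\,h^3\times h^3-h^3\times\psi-\psi\times h^3-8\,\psi\times\psi .
\end{multline*}
On the other hand, \eqref{eq:hDelta} and \eqref{eq:products} give
\[
10\,h_1^2\cdot\Delta_Y=h^2\times h^4+h^3\times h^3+h^4\times h^2+\psi\times\psi .
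\]
Therefore
\[
10\,e_1\cdot\Delta_Y=h^4\times e+e\times h^4+h^3\times\psi+\psi\times h^3+11\,\psi\times\psi .
\]
By \eqref{eq:tau} and \eqref{eq:products}, we have $10\,e_1\cdot(\Delta_Y-\tau)=e\times h^4+\psi\times h^3+h^4\times e$. Subtracting gives \eqref{eq:R2}.
\end{proof}

The zero-cycle $\tau^2$ is decomposable, because $\CH_0(Y^2)=\Q$. The two propositions therefore imply
\begin{equation}\label{eq:R(Y2)}
\R^*(Y^2)=\Q\,\tau+\Dec^*(Y^2).
\end{equation}

\section{The small diagonal}\label{s:small}

Let $\NN\subseteq\CH^*(Y^3)$ be the span of the classes $z_i\cdot w_{jk}$, where $z\in\R^*(Y)$, $w\in\R^*(Y^2)$ and $\{i,j,k\}=\{1,2,3\}$. We first show that $\delta_Y\in\NN$, and then determine the coefficients.

\subsection{Reduction to triples of collinear points}

We write $\tau^{(i)}$ for the action of $\tau$ on the $i$-th factor of $Y^3$, and $\tau^{\otimes3}=\tau^{(1)}\tau^{(2)}\tau^{(3)}$.

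\begin{lem}\label{lem:N}
Let $W\in\CH^*(Y^3)$ be generically defined. Then $W-\tau^{\otimes3}W\in\NN$, and $h_i\cdot W\in\NN$ for $i=1,2,3$. In particular $\NN$ is stable under $\tau^{\otimes3}$.
\end{lem}

\begin{proof}
Let $z,z'\in\R^*(Y)$. Acting on the $i$-th factor, the correspondence $z\times z'$ sends $W$ to $z_i'\cdot w_{jk}$, where $w$ is the pushforward of $z_i\cdot W$ to the other two factors. The class $w$ is generically defined, hence tautological by \eqref{eq:gen}. So a decomposable correspondence acting on one factor sends $W$ into $\NN$.

Since $\Delta_Y-\tau$ is decomposable, we get $W-\tau^{(i)}W\in\NN$. The class $\tau^{(i)}W$ is again generically defined, and the first assertion follows by iteration. Multiplication by $h$ followed by $\tau$ is the correspondence $\tau\cdot h_1$, which is decomposable by \eqref{eq:R1}. Hence $\tau^{(i)}(h_iW)\in\NN$, and so $h_iW\in\NN$. Finally, the elements of $\NN$ are generically defined.
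\end{proof}

Let $L^k$ be the $k$-fold fibre product of $L$ over $F$, with its maps $p_k\colon L^k\to F$ and $q_k\colon L^k\to Y^k$. Put
\[
\Lambda_k\coloneqq q_{k*}\,p_k^*\colon\CH^*(F)\to\CH^*(Y^k).
\]

\begin{lem}\label{lem:rulings}
For $k\geq2$ and $j=1,2$, the class $\Lambda_k(R_j)$ is annihilated by $\tau^{\otimes k}$.
\end{lem}

\begin{proof}
The small diagonal of $(\PP^1)^k$ is the sum of the $k$ classes $\mathrm{pt}\times\dots\times\PP^1\times\dots\times\mathrm{pt}$. Hence $\Lambda_k(R_j)$ is the sum of the $k$ classes $\ell\times\dots\times Q_0\times\dots\times\ell$, where $\ell$ is a line of the ruling $R_j$. The class of $Q_0$ is generically defined, so it lies in $\R^2(Y)$. It is annihilated by $\tau$ by \eqref{eq:tau-action}.
\end{proof}

Let $a_i\coloneqq c_i(\VV_3/\VV_1)\in\CH^i(F)$ and $\kappa\coloneqq2H-3a_1\in\CH^1(F)$.

\begin{lem}\label{lem:reduction}
One has $\deg(q)\,\delta_Y-\Lambda_3(H\kappa)\in\NN$.
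\end{lem}

\begin{proof}
The tautological line bundle of $L=\PP(\VV_3/\VV_1)$ is $\UU/\VV_1$. The first Chern class of its dual is $\xi=h-H$, and $\xi^2+a_1\xi+a_2=0$. The relative diagonal in $L^2$ has class $\xi_1+\xi_2+a_1$. So the relative small diagonal in $L^3$ has class
\[
(\xi_1+\xi_2+a_1)(\xi_1+\xi_3+a_1)=\sum_{i<j}\xi_i\xi_j+a_1\sum_i\xi_i+a_1^2-a_2 .
\]
Its pushforward by $q_3$ is $\deg(q)\,\delta_Y$. Substitute $\xi_i=h_i-H$. By the projection formula and Lemma~\ref{lem:N}, the terms containing some $h_i$ push forward into $\NN$. Thus
\begin{equation}\label{eq:gamma}
\deg(q)\,\delta_Y-\Lambda_3(\gamma)\in\NN,\qquad\gamma\coloneqq3H^2-3a_1H+a_1^2-a_2 .
\end{equation}

On $F\smallsetminus(R_1\cup R_2)$, the bundle $\VV_3/\VV_1$ is a subbundle of corank one of $\VV_1^\perp/\VV_1$. The latter has $c_1=0$ and $c_2=H^2$, as in the proof of Lemma~\ref{lem:disc}. The quotient line bundle therefore has class $-a_1$, and $a_2-a_1^2=H^2$ on this open set. By the localization sequence,
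\[
\gamma=H\kappa+n_1[R_1]+n_2[R_2]\qquad\text{in }\CH^2(F)
\]
for some $n_1,n_2\in\Q$. The class $\Lambda_3(\gamma-H\kappa)$ is generically defined, and it is annihilated by $\tau^{\otimes3}$ by Lemma~\ref{lem:rulings}. So it lies in $\NN$ by Lemma~\ref{lem:N}, and we conclude by \eqref{eq:gamma}.
\end{proof}

\subsection{The excess formula for the discriminant}

Let $S\subseteq F$ be the preimage of a general hyperplane of $\PP(V)$. It is a smooth surface of class $H$, disjoint from $R_1\cup R_2$, and finite of degree two over its image. Since $S$ is normal, exchanging the two components of a conic defines a regular involution $j$ of $S$. We regard the diagonal $\Delta_S$ and the graph $G_j$ of $j$ as surfaces in $F\times F$.

\begin{lem}\label{lem:excess}
There are rational numbers $n_{ab}$ such that
\[
\sum_{k=0}^4H^k\times H^{4-k}=6\,(\Delta_S+G_j)+\sum_{a,b=1}^2n_{ab}\,R_a\times R_b\qquad\text{in }\CH_2(F\times F).
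\]
\end{lem}

\begin{proof}
The left-hand side is the pullback of the diagonal of $\PP(V)$. It is the image of a refined class $z\in\CH_2(T)$, where $T\coloneqq F\times_{\PP(V)}F$. Let $T^\circ\subseteq T$ be the part lying over $D^\circ$.

Outside $\Gamma\cup\{v_0\}$, the variety $D^\circ$ is a smooth closed divisor of class $6H$. So the refined intersection of $D^\circ\times D^\circ$ with the diagonal is $6H\cap[D^\circ]$ \cite[\S6.3]{Fulton}. Refined intersection commutes with \'etale pullback, and $g$ is \'etale over $D^\circ$. Hence $z$ restricts on $T^\circ$ to $6H\cap[T^\circ]$, which is also the restriction of $6(\Delta_S+G_j)$.

The difference is therefore supported on $T\smallsetminus T^\circ$. By Lemma~\ref{lem:lines}, this set is the union of a curve and of the four surfaces $R_a\times R_b$.
\end{proof}

\begin{prop}\label{prop:deltaN}
The small diagonal $\delta_Y$ lies in $\NN$.
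\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to show that $\Lambda_3(H\kappa)\in\NN$. Consider
\[
\Phi\colon\CH^*(F\times F)\to\CH^*(Y^2\times Y),\qquad z\mapsto(q_2\times q)_*(p_2\times p)^*\bigl(z\cdot(1\times\kappa)\bigr).
\]
We evaluate $\Phi$ on the terms of Lemma~\ref{lem:excess}. First,
\[
\Phi(\Delta_S)=\Lambda_3(H\kappa),\qquad\Phi(H^k\times H^{4-k})=\Lambda_2(H^k)\times\Lambda_1(H^{4-k}\kappa),
\]
and the second class lies in $\NN$ by \eqref{eq:gen}. Next, $\Phi(R_a\times R_b)=\Lambda_2(R_a)\times\Lambda_1(\kappa\cdot R_b)$ is annihilated by $\tau^{\otimes3}$ by Lemma~\ref{lem:rulings}.

It remains to treat $G_j$. Let $\LL\in\CH^3(S\times Y)$ be the class of the universal line, let $\LL'$ be its pullback by $j\times\mathrm{id}$, and let $\CC_S$ be the pullback of $[\CC]$. The conics form a flat family over $S$ with reduced general member, so $\LL+\LL'=\CC_S$. Let $r\colon S\times Y^3\to Y^3$ be the projection, and let subscripts refer to the factors of $Y^3$. Then
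\[
\Phi(\Delta_S)=r_*(\LL_1\LL_2\LL_3\,\kappa),\qquad\Phi(G_j)=r_*(\LL_1'\LL_2'\LL_3\,\kappa),
\]
and
\[
\LL_1'\LL_2'-\LL_1\LL_2=\CC_{S,1}\,\CC_{S,2}-\CC_{S,1}\,\LL_2-\LL_1\,\CC_{S,2}.
\]
By \eqref{eq:classC}, the class $\CC_S$ is a sum of products of a power of $H$ and a tautological class on $Y$. Hence $\Phi(G_j)-\Phi(\Delta_S)$ is a sum of exterior products, in some order, of tautological classes on $Y$ with one class of the form $\Lambda_1(H^k\kappa)$ or $\Lambda_2(H^k\kappa)$. It lies in $\NN$ by \eqref{eq:gen}.

Applying $\tau^{\otimes3}\circ\Phi$ to Lemma~\ref{lem:excess} now gives $12\,\tau^{\otimes3}\Lambda_3(H\kappa)\in\NN$. Since $\Lambda_3(H\kappa)$ is generically defined, it lies in $\NN$ by Lemma~\ref{lem:N}.
\end{proof}

\subsection{The coefficients}

\begin{prop}\label{prop:R3}
The identity \eqref{eq:R3} holds.
\end{prop}

\begin{proof}
We have $\delta_Y=\Delta_{12}\cdot\Delta_{13}$, and $\Delta_Y-\tau$ is decomposable. So $\Theta\in\NN$ by Proposition~\ref{prop:deltaN}. By \eqref{eq:R(Y2)}, the class $\Theta$ is then the sum of a decomposable class and a linear combination of the three classes $\tau_{jk}\,o_i$. Now $\Theta$ is homologically trivial (Proposition~\ref{prop:FLMV}(ii)). Projecting to $\HH^4_{\van}\otimes\HH^4_{\van}\otimes\HH^8$ and to its permutations shows that the three coefficients vanish. Hence $\Theta$ is decomposable.

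As $\tau$ is a symmetric idempotent, $\Theta$ is fixed by $\tau^{(2)}$ and by $\tau^{(3)}$. By \eqref{eq:tau-action}, it follows that
\[
\Theta=z\times\psi\times\psi\qquad\text{for some }z\in\R^2(Y)=\Q h^2+\Q e.
\]
If $\psi\times\psi=0$, we are done. Otherwise, multiply $\Theta$ by $h_1^2$, respectively by $e_1$, and push forward to the last two factors. The term $\tau_{23}\,o_1$ contributes nothing. By \eqref{eq:R1} and \eqref{eq:R2},
\[
\tau_{12}\,h_1^2=\tfrac1{10}\,\psi_1\psi_2,\qquad\tau_{12}\,e_1=\tfrac1{10}\,(h_1^3+11\,\psi_1)\,\psi_2 .
\]
Using \eqref{eq:tau-action}, we find $\deg(z\,h^2)=\frac1{10}$ and $\deg(z\,e)=\frac{11}{10}$. By \eqref{eq:products}, this means $z=\frac1{100}(h^2+11e)$.
\end{proof}

\section{Proof of the main theorems}

From now on, $Y$ is again an arbitrary smooth GM fourfold.

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
The three identities hold for general $Y$ by Propositions~\ref{prop:R1}, \ref{prop:R2} and \ref{prop:R3}. They hold for every $Y$ by specialization over $B$.
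\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:franchetta}]
Since $5c_2=e+2h^2$, Theorem~\ref{thm:relations} gives
\begin{equation}\label{eq:Upsilon}
\tau\cdot(c_2\times Y)=\tfrac1{50}\,(h_1^3+13\,\psi_1)\,\psi_2,\qquad\Theta=\tfrac1{100}\,(h_1^2+11\,e_1)\,\psi_2\,\psi_3 .
\end{equation}
So all the generators in Proposition~\ref{prop:FLMV}(ii) lie in the ideal generated by the $\psi_i$. This proves (i), and (ii) follows from Proposition~\ref{prop:FLMV}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:MCK}]
Conditions (i) and (ii) are equivalent by \eqref{eq:Upsilon} and Proposition~\ref{prop:FLMV}(iii). Conditions (iii) and (iv) are each equivalent to (i) by Theorem~\ref{thm:franchetta}.
\end{proof}

\begin{rmk}
A special GM fourfold is a double cover of a smooth linear section of $\Gr(2,5)$ of codimension two. The Chow ring of this section injects into cohomology \cite[Lemma 2.4]{FLMV}, and $\psi$ is pulled back from it. Hence $\psi=0$ in the special case, as claimed in the introduction.
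\end{rmk}

\section{Applications to motives of Gushel--Mukai fourfolds}

\subsection{The motivic Torelli theorem}

Recall from \cite[Section 2]{FV1} that $\Phi\in\CH^4(Y\times Y')$ is an isomorphism of Frobenius algebra objects if and only if it is invertible with inverse $\tr\Phi$ and satisfies $(\Phi^{\otimes3})_*\delta_Y=\delta_{Y'}$. Primes will denote objects attached to $Y'$.

\begin{proof}[Proof of Corollary~\ref{cor:torelli}]
Let $\Phi$ be a marked isomorphism. Being multiplicative, it sends $h^i$, $e$, $\psi$ to $h'^i$, $e'$, $\psi'$. Since $\Phi^{-1}=\tr\Phi$, the map $(\Phi^{\otimes2})_*$ sends $\Delta_Y$ to $\Delta_{Y'}$, hence $\tau$ to $\tau'$. Thus $\varphi\coloneqq\Phi\circ\tau=\tau'\circ\Phi$ is an isometry sending $\psi$ to $\psi'$, and
\begin{equation}\label{eq:extension}
\Phi=\varphi+\frac1{10}\Bigl(\,\sum_{i=0}^4h^{4-i}\times h'^i+e\times e'\Bigr).
\end{equation}

Conversely, let $\varphi$ be an isometry with $\varphi_*\psi=\psi'$, and define $\Phi$ by \eqref{eq:extension}. Then $\Phi$ has inverse $\tr\Phi$, it sends $h^i$, $e$, $\psi$ to $h'^i$, $e'$, $\psi'$, and $(\Phi^{\otimes2})_*\tau=\tau'$. Now expand $\delta_Y=\Delta_{12}\cdot\Delta_{13}$ by means of \eqref{eq:tau}, and simplify with Theorem~\ref{thm:relations} and \eqref{eq:products}. This expresses $\delta_Y$ as a linear combination of \emph{exterior} products of the classes $\tau$, $h^i$, $e$ and $\psi$, with coefficients that do not depend on $Y$. Therefore $(\Phi^{\otimes3})_*\delta_Y=\delta_{Y'}$, and $\Phi$ is a marked isomorphism.
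\end{proof}

\subsection{The Pl\"ucker point}

Let $Y$ be admissible, with double EPW sextic $f\colon X\to Z$ and covering involution $\iota$. Let $\Delta^\pm\coloneqq\frac12(\Delta_X\pm\Gamma_\iota)$, where $\Gamma_\iota$ is the graph of $\iota$. Write $Y=M\cap Q$ as in Section~\ref{ss:geometry}, where $Q$ is no longer assumed general. The planes in $M$ are the \emph{$\sigma$-planes} $\{U\mid V_1\subseteq U\subseteq V_4\}$ and the \emph{$\rho$-planes} $\{U\mid U\subseteq V_3\}$ that it contains. Their intersections with $Q$ are the \emph{$\sigma$-conics} and the \emph{$\rho$-conics} of $Y$.

By \cite{IM} and \cite[Theorem 7.12]{DK3}, the Hilbert scheme of conics on $Y$ is a smooth fivefold with a morphism $\pi$ onto $X$. The general fibre of $\pi$ is a $\PP^1$. Its fibres over the two points $x_\rho$ and $x_\sigma=\iota x_\rho$ of $f^{-1}(p_Y)$ consist of the $\rho$-conics and of the $\sigma$-conics respectively. Let $P\in\CH^3(X\times Y)$ be the correspondence obtained by cutting the universal conic with the divisor class of \cite[Section 9.3]{FLMV} and pushing forward by $\pi$. Let $d$ be the degree of that divisor class on a general fibre of $\pi$. In compositions of correspondences, $h_X^2$ stands for multiplication by $h_X^2$.

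We use the following facts. Part (iii) is originally due to Zhang \cite{Zhang}.

\begin{prop}[{\cite[Theorem 1, Propositions 9.8 and 9.9, Theorem 9.10, and their proofs]{FLMV}}]\label{prop:EPW}\hfill
\begin{enumerate}[(i)]
\item There is a constant $\lambda\neq0$ such that $P\circ h_X^2\circ\tr P-\lambda\tau\in\Dec^4(Y^2)$.
\item The class $I\coloneqq\tr P\circ P\in\CH^2(X\times X)$ commutes with $\iota$ and is the same for all admissible period partners of $Y$. It is generically defined over the moduli stack of EPW sextics, and $I^-\coloneqq\Delta^-\circ I$ is not homologically trivial.
\item The map $P_*\colon\CH_0(X)^-\to\CH_1(Y)_{\hom}$ is an isomorphism.
\item Classes on $X$, and classes of codimension at most four on $X\times X$, which are generically defined over the moduli stack of EPW sextics inject into cohomology.
\end{enumerate}
\end{prop}

The numbers $d$ and $\lambda$ are cohomological, so they do not depend on $Y$. By (iii), $d\neq0$.

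\begin{lem}\label{lem:psi-conics}
The class $\psi$ is the difference of a $\rho$-conic and a $\sigma$-conic. Moreover,
\[
d\,\psi=P_*\bigl([x_\rho]-[x_\sigma]\bigr).
\]
\end{lem}

\begin{proof}
A class in $\CH^3(M)$ is determined by its degrees against $h^2$ and $c_2$. These are $(5,2)$ for $h^3$ and $(2,1)$ for $hc_2$. They are $(1,1)$ for a $\rho$-plane and $(1,0)$ for a $\sigma$-plane. So the two planes have classes $3hc_2-h^3$ and $h^3-2hc_2$, with difference $he$. Restricting to $Y$ proves the first assertion. It also shows that all conics of the same type have the same class.

For $x\in X$, the class $P_*[x]$ is a linear combination of conics in $\pi^{-1}(x)$, with coefficients adding up to $d$. The second assertion follows.
\end{proof}

\begin{lem}\label{lem:BVpoint}
Let $x\in X$. Then $[x]=[\iota x]$ in $\CH_0(X)$ if and only if $[x]=o_X$.
\end{lem}

\begin{proof}
Since $o_X$ is $\iota$-invariant, only the direct implication needs proof. Let $\HH^2_-$ be the anti-invariant part of $\HH^2(X,\Q)$, that is, its primitive part. As $\HH^4(X,\Q)=\Sym^2\HH^2(X,\Q)$, the $\iota$-invariant cohomology of $X$ is the orthogonal sum of the subring generated by $h_X$ and $c_2(X)$ and of the traceless part of $\Sym^2\HH^2_-$.

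The class of $I^-$ is a non-zero monodromy invariant in $\HH^2_-\otimes\HH^2_-$, hence a multiple of the inverse of the Beauville--Bogomolov form. It follows that there is a constant $c$ for which $\Delta^+-c\,(I^-)^2$ is homologous to a polynomial in the classes $h_X$ and $c_2(X)$ of the two factors. Here the square is the intersection product. By Proposition~\ref{prop:EPW}(iv), this relation holds in $\CH^4(X\times X)$. Restricting it to $\{x\}\times X$ gives
\[
\tfrac12\bigl([x]+[\iota x]\bigr)=c\,\bigl(I^-_*[x]\bigr)^2+z,
\]
where $z$ is a polynomial in $h_X$ and $c_2(X)$. By Proposition~\ref{prop:EPW}(iv) again, $z$ is a multiple of $o_X$. If $[x]=[\iota x]$, then $I^-_*[x]=0$. So $[x]$ is a multiple of $o_X$, and $[x]=o_X$ by comparing degrees.
\end{proof}

\begin{lem}\label{lem:isometry}
Let $Y$ and $Y'$ be admissible period partners. Then
\[
\varphi\coloneqq\lambda^{-1}\,\tau'\circ P'\circ h_X^2\circ\tr P\circ\tau\ \colon\ \h^4_{\van}(Y)\to\h^4_{\van}(Y')
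\]
is an isometry, and $\varphi_*P_*z=P'_*z$ for all $z\in\CH_0(X)^-$.
\end{lem}

\begin{proof}
Put $E\coloneqq\tau\circ P\circ h_X^2\circ\tr P'$, so that $\lambda^2\,\tr\varphi\circ\varphi=E\circ\tau'\circ\tr E$. We claim that $E_*$ annihilates $\R^i(Y')$ for $i\leq2$. For $i\leq1$, this holds because $\tau_*$ vanishes on $\CH^i(Y)$. For $i=2$, the map $\tr P'_*$ sends $\R^2(Y')$ into $\Q h_X$. This is clear if $X$ has Picard number one, and follows in general by specialization. The class $P_*h_X^3$ is generically defined over $B$, so it lies in $\R^2(Y)$ and is annihilated by $\tau$. This proves the claim.

Every term of $\Delta_{Y'}-\tau'$ has a factor of codimension at most two. Hence $E\circ\tau'\circ\tr E=E\circ\tr E$. Since $\tr P'\circ P'=\tr P\circ P$, we get
\[
\lambda^2\,\tr\varphi\circ\varphi=\tau\circ(P\circ h_X^2\circ\tr P)^{\circ2}\circ\tau .
\]
The space $\Dec^4(Y^2)$ is closed under composition, and $\tau\circ\Dec^4(Y^2)\circ\tau=0$ by \eqref{eq:tau-action}. By Proposition~\ref{prop:EPW}(i), the right-hand side is therefore $\lambda^2\tau$. Exchanging $Y$ and $Y'$ gives $\varphi\circ\tr\varphi=\tau'$, so $\varphi$ is an isometry.

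Decomposable correspondences act as zero on homologically trivial cycles, and $\tau$ acts on them as the identity. Let $z\in\CH_0(X)^-$. Then $P_*(h_X^2\cdot I_*z)=\lambda P_*z$ by Proposition~\ref{prop:EPW}(i). By parts (ii) and (iii) of that proposition, $h_X^2\cdot I_*z=\lambda z$. Hence $\varphi_*P_*z=\lambda^{-1}P'_*(h_X^2\cdot I_*z)=P'_*z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plucker}]
(i) By Lemma~\ref{lem:psi-conics} and Proposition~\ref{prop:EPW}(iii), we have $\psi=0$ if and only if $[x]=[\iota x]$. Now apply Lemma~\ref{lem:BVpoint}.

(ii) By Lemma~\ref{lem:psi-conics}, the isometry $\varphi$ of Lemma~\ref{lem:isometry} sends $\psi$ to $\pm\psi'$. Apply Corollary~\ref{cor:torelli} to $\pm\varphi$.

(iii) We use Mumford's argument \cite{Mumford}. Fix an admissible period partner $Y_0$, with correspondence $P_0$. Choose a countable algebraically closed field $k\subseteq\C$ over which $X$, $Y_0$ and $P_0$ are defined, and suppose that $x$ is generic over $k$. Let $\h(Y)\cong\h(Y')$ be a marked isomorphism, and let $x'\in X$ lie above $p_{Y'}$. By Corollary~\ref{cor:torelli} and Lemmas~\ref{lem:psi-conics} and~\ref{lem:isometry}, there is a self-isometry $\alpha$ of $\h^4_{\van}(Y_0)$ with
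\[
\alpha_*P_{0*}\bigl([x]-[\iota x]\bigr)=P_{0*}\bigl([x']-[\iota x']\bigr).
\]
Spread out $x$, $x'$, $\alpha$ and this equality over a smooth connected $k$-variety $N$. We obtain morphisms $x,x'\colon N\to X$, the first of them dominant, and an equality in $\CH^3(N\times Y_0)$.

The family $\alpha$ has codimension four and is cut out by $\tau$ on both sides. So its class lies in $\HH^0(N)\otimes\HH^4_{\van}(Y_0)^{\otimes2}$, and it acts on the line $\HH^{3,1}(Y_0)$ by a non-zero constant. By Proposition~\ref{prop:EPW}(i), the correspondence $\tr P_0$ maps $\HH^{3,1}(Y_0)$ onto the line spanned by the symplectic form $\sigma$ of $X$, which is anti-invariant. Hence $x'^*\sigma=c\,x^*\sigma$ in $\HH^2(N,\C)$ for some $c\neq0$.

Both forms extend holomorphically to a smooth compactification of $N$, so the equality holds as an equality of forms. At a general point they have rank four, and their kernels are $\ker(dx)$ and $\ker(dx')$. These kernels therefore coincide, which means that $k(x,x')$ is algebraic over $k(x)$. This leaves countably many possibilities for $x'$, hence for $Y'$.
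\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BB}]
The correspondence of \cite{DK1} between GM varieties and Lagrangian data is defined over $\overline\Q$. The Pl\"ucker points of the admissible period partners of $Y$ defined over $\overline\Q$ are thus the $\overline\Q$-points of a dense open subset $Z^\circ\subseteq Z$. By Corollary~\ref{cor:plucker}(i), the second condition says that every $\overline\Q$-point of $f^{-1}(Z^\circ)$ has class $o_X$. Every zero-cycle on $X_{\overline\Q}$, including $o_X$, can be moved into this open subset. So this is equivalent to the first condition.
\end{proof}

\begin{thebibliography}{FLMV26}

\bibitem[BV04]{BV}
A.~Beauville and C.~Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem[DK18]{DK1}
O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: classification and birationalities}, Algebr. Geom. \textbf{5} (2018).

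\bibitem[DK19]{DK2}
O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties: linear spaces and periods}, Kyoto J. Math. \textbf{59} (2019).

\bibitem[DK24]{DK3}
O.~Debarre and A.~Kuznetsov, \emph{Quadrics on Gushel--Mukai varieties}, arXiv preprint, 2024.

\bibitem[Dia21]{Diaz}
H.~A.~Diaz, \emph{The Chow ring of a cubic hypersurface}, Int. Math. Res. Not. IMRN (2021).

\bibitem[FLMV26]{FLMV}
L.~Fu, R.~Laterveer, C.~Mazzanti and C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, III}, arXiv preprint, November 2026.

\bibitem[FLV19]{FLV1}
L.~Fu, R.~Laterveer and C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties} (with an appendix joint with M.~Shen), J. Math. Pures Appl. \textbf{130} (2019).

\bibitem[FLV21a]{FLV2}
L.~Fu, R.~Laterveer and C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, J. \'Ec. polytech. Math. \textbf{8} (2021).

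\bibitem[FLV21b]{FLV-MCK}
L.~Fu, R.~Laterveer and C.~Vial, \emph{Multiplicative Chow--K\"unneth decompositions and varieties of cohomological K3 type}, Ann. Mat. Pura Appl. \textbf{200} (2021).

\bibitem[FM24]{FM}
L.~Fu and B.~Moonen, \emph{Algebraic cycles on Gushel--Mukai varieties}, \'Epijournal G\'eom. Alg\'ebrique (2024).

\bibitem[FV21]{FV1}
L.~Fu and C.~Vial, \emph{A motivic global Torelli theorem for isogenous K3 surfaces}, Adv. Math. \textbf{383} (2021).

\bibitem[FV23]{FV2}
L.~Fu and C.~Vial, \emph{Cubic fourfolds, Kuznetsov components, and Chow motives}, Doc. Math. \textbf{28} (2023).

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HT84]{HT}
J.~Harris and L.~W.~Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984).

\bibitem[IM11]{IM}
A.~Iliev and L.~Manivel, \emph{Fano manifolds of degree ten and EPW sextics}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

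\bibitem[KP23]{KP}
A.~Kuznetsov and A.~Perry, \emph{Categorical cones and quadratic homological projective duality}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023).

\bibitem[Lat23]{Lat}
R.~Laterveer, \emph{The Beauville--Voisin conjecture for double EPW sextics}, Tunis. J. Math. \textbf{5} (2023).

\bibitem[LV21]{LV}
R.~Laterveer and C.~Vial, \emph{Zero-cycles on double EPW sextics}, Commun. Contemp. Math. \textbf{23} (2021).

\bibitem[Mum68]{Mumford}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1968).

\bibitem[O'G13]{OG}
K.~G.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. \textbf{100} (2013).

\bibitem[SV16]{SV}
M.~Shen and C.~Vial, \emph{The Fourier transform for certain hyperK\"ahler fourfolds}, Mem. Amer. Math. Soc. \textbf{240} (2016).

\bibitem[Voi12]{VoisinCY}
C.~Voisin, \emph{Chow rings and decomposition theorems for families of K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. \textbf{16} (2012).

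\bibitem[Zha24]{Zhang}
R.~Zhang, \emph{One-cycles on Gushel--Mukai fourfolds and the Beauville--Voisin filtration}, Sci. China Math. \textbf{67} (2024).

\end{thebibliography}

\end{document}
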